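# The $k$ Most Vital Edges for $(s,t)$-mincut: Faster Algorithms, Sensitivity Oracles, and Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a directed graph with $n$ vertices, $m$ edges of arbitrary positive capacities, a source $s$ and a sink $t$. The *$k$ most vital edges* problem, which goes back to Wollmer [Oper. Res. 1964], asks for $k$ edges whose joint removal leaves the smallest $(s,t)$-mincut. Baswana and Bhanja [ICALP 2024] solved the case $k=1$ with $O(n)$ maximum flow computations. For larger $k$, the best bound we know comes from guessing $k-1$ of the edges. It is $O(m^{k-1}n)$ computations, or $n^{2k-1}$ in dense graphs. We prove the following for every fixed $k$.

**1. Algorithmic Results:** The $k$ most vital edges can be found with $O(n^k)$ maximum flow computations. For simple graphs with polynomially bounded integer capacities, this takes $n^{k+2+o(1)}$ time.

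**2. Lower Bounds:** The exponent $k+2$ is optimal for combinatorial algorithms under the clique hypothesis. Under SETH, no algorithm has an exponent below $k+1$.

The same approach describes the mincut after an arbitrary set of failures.

**3. Sensitivity Oracle & Combinatorial Results:** **(a)** For fixed $\varepsilon>0$, an $O(n^k)$ space data structure reports the mincut capacity after any $k$ failures, within a factor $1+\varepsilon$, in constant time. **(b)** Some set of $O(n^2)$ cuts contains an exact mincut for every pair of failed edges. This bound is tight.

## 1 Introduction

Networks often lose several edges at once, and the most damaging losses need not involve any edge that matters on its own. Finding such a set of edges is known as *interdiction*. For maximum flow, the problem was studied by Wollmer [25] in planar graphs and by Ratliff, Sicilia and Lubore [22] in general graphs. Wood [26] showed that it is NP-hard when the number of removed edges is part of the input. This article determines its complexity, up to the gap stated in Remark 1, when that number is fixed.

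Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges, and a real capacity $w(e)>0$ on each edge. A *cut* always means an $(s,t)$-cut, that is, a set $C\subset V$ with $s\in C$ and $t\notin C$. We write $out(C)$ for the edges leaving $C$, called its *contributing* edges, and $in(C)$ for the edges entering it. The capacity of $C$ is $c(C)=w(out(C))$. For $F\subseteq E$, let $\lambda(F)$ be the mincut capacity of $G\setminus F$, and put $f^*=\lambda(\emptyset)$.

**Definition 1 ($k$ most vital edges).** Let $\lambda_k(G)=\min_{|F|\le k}\lambda(F)$. A set attaining this minimum is a set of *$k$ most vital edges*.

**Note 1.** The same phrase is used in [6] for the $k$ edges whose *individual* removals hurt most. That is a different problem. Join $s$ to $a$ by two edges of capacity 3, and join $a$ to $t$ by three unit edges. Neither heavy edge matters alone, yet together they form the only optimal pair.

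In undirected graphs, Aneja, Chandrasekaran and Nair [4] solved the case $k=1$ with $O(n)$ maximum flows, using the fact that the answer is the heaviest edge of some cut. Such an edge can be taken from a maximum spanning forest, and this argument can be repeated $k$ times. It fails in directed graphs, since a cut may have many heavy *incoming* edges.

Even the case $k=1$ stayed open for directed graphs until Baswana and Bhanja [6], answering a question of Ausiello et al. [5], solved it with $O(n)$ maximum flows. Running their algorithm after every choice of $k-1$ edges costs $O(m^{k-1}n)$ maximum flows. We know of no better worst-case bound.

**Question 1.** Do $O(n^k)$ maximum flow computations suffice for the $k$ most vital edges of a directed weighted graph? Can one do substantially better?

A *sensitivity oracle* receives a set $F$ of failed edges and reports $\lambda(F)$. The oracles for multiple failures in directed graphs [2, 7, 14] are designed for unweighted graphs. With arbitrary capacities, one can store the single-failure oracle of [6] for every set of $k-1$ edges, which takes $O(m^{k-1}n)$ space.

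**Question 2.** Is there an oracle for $k$ failures with $O(n^k)$ space and constant query time, if a small relative error is allowed?

A *mincut cover for $k$ failures* is a set of cuts that contains a mincut of $G\setminus F$ whenever $|F|\le k$. By [6], $n$ cuts suffice for one failure, and hence $O(mn)$ suffice for two.

**Question 3.** Is there a mincut cover of size $O(n^2)$ for two failures?

### 1.1 Our results

We start from the key idea of Baswana and Bhanja [6]. They take a maximum flow in which at most $n-1$ edges are neither empty nor saturated, and they treat those edges one at a time. For a saturated vital edge, they show that the direction in which a cut crosses it can be ignored.

With several failures, the direction can no longer be ignored, and empty edges matter too. We show that one of the failed edges still behaves almost like an undirected edge: fewer than $k$ incoming edges of the relevant cut carry as much flow as it does.

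#### A. Algorithm for the $k$ Most Vital Edges

**Theorem 1.1 ($k$ Most Vital Edges).** In a directed weighted graph, a set of $k$ most vital edges can be found with $(O(n\log 2k))^k$ maximum $(s,t)$-flow computations on subgraphs of $G$. Each computation is accompanied by $\tilde O(km)$ further work. For fixed $k$, the number of computations is $O(n^k)$.

For fixed $k$ and polynomially bounded integer capacities, the time is $n^km^{1+o(1)}$ using [11]. On simple graphs, the augmenting-path algorithm of [8] gives a combinatorial algorithm with time $n^{k+2+o(1)}$. Section 4.2 extends the $O(n^k)$ bound to integer removal prices with budget $k$.

**Lower Bound:** The next theorem addresses the second half of Question 1. Its hypotheses are stated in Section 7.

**Theorem 1.2.** Fix $k\ge1$ and $\varepsilon>0$. Consider computing $\lambda_k(G)$ on simple graphs, directed or undirected, with integer capacities $O(n^4)$.

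1. Under the combinatorial clique hypothesis, no combinatorial algorithm takes $O(n^{k+2-\varepsilon})$ time.
2. Under SETH, no algorithm takes $O(n^{k+1-\varepsilon})$ time. For $k=1$, this holds even on graphs with $O(n\log^2 n)$ edges.

In particular, the single-edge algorithms of [4, 5, 6] are optimal on sparse graphs up to a factor $n^{o(1)}$, unless SETH fails.

#### B. Sensitivity Oracle for $k$ Failures

**Theorem 1.3 (Sensitivity Oracle).** For a directed weighted graph, $k\ge1$ and $0<\varepsilon\le1$, there is a data structure of $O((3kn/\varepsilon)^k)$ words with the following property. Given any set $F$ of at most $k$ edges, it returns in $O(k^2)$ time a number between $\lambda(F)$ and $(1+\varepsilon)\lambda(F)$.

#### C. Mincut Cover for Two Failures

**Theorem 1.4 (Mincut Cover).** Every directed weighted graph has a mincut cover for two failures with at most $10n^2+n$ cuts. Some graphs require $\binom{n-2}{2}$ cuts.

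| Directed weighted graphs, fixed $k\ge 2$ | [6] with enumeration | **New** |
|---|---|---|
| Maximum flows for the $k$ most vital edges | $O(m^{k-1}n)$ | $O(n^k)$ |
| Oracle space for $k$ failures | $O(m^{k-1}n)$, exact | $O(n^k)$, factor $1+\varepsilon$ |
| Mincut cover for two failures | $O(mn)$ | $\Theta(n^2)$ |

**Remark 1.** For algorithms that are not combinatorial, a factor of $n$ remains between Theorems 1.1 and 1.2 on dense graphs. We do not obtain an exact version of Theorem 1.3, nor an $O(n^k)$ mincut cover for $k\ge3$.

### 1.2 Related works

**Interdiction:** Phillips [20] studied flow interdiction with general budgets. Chestnut and Zenklusen [12] gave a $2(n-1)$-approximation for undirected graphs, and a reduction from Densest $k$-Subgraph.

**Sparse Certificates:** Peeling off spanning forests is a standard way to preserve small undirected cuts [19]. A weighted version has been used for the most vital edges of minimum spanning trees [18]. We apply it to the saturated edges of a flow.

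**Sensitivity Oracles:** Unweighted directed graphs have an $O(n^2)$ space oracle for two failures [7], and oracles for more failures appear in [2, 14]. Recent all-pairs results [9] concern a single change in an undirected graph. A search tree that branches on a failed edge is also used in the distance oracles of Chechik et al. [10].

**Cardinality of Cuts:** Hassin [16] introduced rank arguments over $\mathbb F_2$ for counting optimal cuts, and Chitnis, Kamma and Krauthgamer [13] extended them to polynomials of higher degree. Section 6 ends with their argument. Our contribution there is to bring directed failures into a space of small dimension.

**Lower Bounds:** The closest results we know are the SETH lower bounds of Krauthgamer and Trabelsi [17] for single-source and all-pairs maximum flow. Our reduction uses the encoding of quadratic functions as cuts due to Picard and Ratliff [21].

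### 1.3 Organization of the manuscript

Section 2 fixes notation, and Section 3 proves the main structural result. Sections 4, 5 and 6 give the algorithm, the oracle and the mincut cover. Section 7 contains the lower bounds.

## 2 Preliminaries

Parallel edges are allowed unless a graph is called simple. For a flow $f$ and an edge set $A$, write $f(A)=\sum_{e\in A}f(e)$. An edge is *idle* if $f(e)=0$, *saturated* if $f(e)=w(e)$, and *partial* otherwise.

**Definition 2 (forest flow).** A *forest flow* is a maximum $(s,t)$-flow whose partial edges form a forest when directions are ignored.

**Lemma 2.1 (see [3, Chapter 11]).** A maximum flow can be turned into a forest flow in $O(m\log n)$ time.

*Proof.* Insert the partial edges into a forest one at a time. When an edge closes a cycle, push flow around the cycle until some edge on it becomes idle or saturated, and discard the edges that do. The value of the flow is unchanged. Dynamic trees [23] implement each insertion and removal in $O(\log n)$ amortized time. ∎

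A maximum flow $f$ satisfies $f(out(C))-f(in(C))=f^*$ for every cut $C$. Equivalently,

$$c(C)=f^*+\sum_{e\in out(C)}\big(w(e)-f(e)\big)+f(in(C)). \tag{1}$$

Let $top_k(C)$ be the total capacity of the $k$ heaviest contributing edges of $C$, or of all of them if there are fewer. Exchanging the minimum over $F$ with the minimum over cuts gives

$$\lambda_k(G)=\min_C\big(c(C)-top_k(C)\big). \tag{2}$$

**Lemma 2.2 ([6, Theorem 1.1]).** There is a set of at most $n$ cuts that contains a mincut of $G\setminus F$ whenever $|F|\le1$.

The cited theorem supplies $n-1$ cuts for the edges whose removal lowers the mincut capacity. One mincut of $G$ serves all other cases.

## 3 A Sparse Shield Against $k$ Failures

Fix a forest flow $f$. Call $(F,C)$ an *attack* if $F\subseteq out(C)$, $|F|\le k$, and $c(C)-w(F)<f^*$. If $|F_0|\le k$, $\lambda(F_0)<f^*$, and $C$ is a mincut of $G\setminus F_0$, then $(F_0\cap out(C),C)$ is an attack.

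The incoming edges of an attacked cut may have huge capacities. However, they cannot carry much flow.

**Lemma 3.1.** Every attack $(F,C)$ satisfies $f(in(C))<f(F)$.

*Proof.* All terms of the sum in (1) are nonnegative. Keeping only those of $F$ gives
$$w(F)>c(C)-f^*\ge w(F)-f(F)+f(in(C)).\qquad ∎$$

Order the edges by nonincreasing capacity, breaking ties in a fixed way, and denote this order by $\prec$. Scan the saturated edges in this order, ignoring directions, and keep each edge that closes no cycle. Call the resulting forest $T_1$. Obtain $T_i$ in the same way from the saturated edges outside $T_1\cup\dots\cup T_{i-1}$.

**Definition 3 (shield).** The *$r$-shield* $Z_r$ consists of all partial edges together with $T_1,\dots,T_r$.

Thus $|Z_r|\le(r+1)(n-1)$, and $Z_r$ can be built from $f$ in $\tilde O(rm)$ time.

**Lemma 3.2.** Let $e\in out(C)\setminus Z_r$ be saturated. Then $out(C)\cup in(C)$ contains at least $r$ saturated edges of $Z_r$ that precede $e$.

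*Proof.* For each $i\le r$, the scan that built $T_i$ rejected $e$. Hence $T_i$ joins the endpoints of $e$ by a path of earlier edges. This path crosses $C$ in one direction or the other. The $r$ forests are edge-disjoint. ∎

**Theorem 3.3 (Shield).** Let $r\ge k$, and let $(F,C)$ be an attack with $F\cap Z_r=\emptyset$. Let $e$ be an edge of $F$ with the largest flow. Then $e$ is saturated, and $out(C)\cap Z_r$ contains at least $r-k+1$ edges of capacity at least $w(e)$.

*Proof.* Lemma 3.1 gives $f(F)>0$, so $e$ exists and is not idle. It is not partial because it lies outside $Z_r$. Hence it is saturated, and Lemma 3.1 gives
$$f(in(C))<k\,w(e).$$
Each of the $r$ edges supplied by Lemma 3.2 carries flow at least $w(e)$. So at most $k-1$ of them enter $C$, and the others contribute to $C$. ∎

## 4 An Algorithm for Computing the $k$ Most Vital Edges

An optimal set need not lie inside the shield, because idle edges can become important after a failure. It is enough that some optimal set meets the shield.

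**Lemma 4.1.** If $f^*>0$ and $k\ge1$, then some set of $k$ most vital edges intersects $Z_k$.

*Proof.* Removing a contributing edge of a mincut shows that $\lambda_k(G)<f^*$. So there is an attack $(F,C)$ with $c(C)-w(F)=\lambda_k(G)$, and $F$ is optimal.

Suppose $F$ misses $Z_k$. Theorem 3.3 gives $e\in F$ and $g\in out(C)\cap Z_k$ with $w(g)\ge w(e)$. The set $F'=(F\setminus\{e\})\cup\{g\}$ satisfies
$$\lambda(F')\le c(C)-w(F')\le\lambda_k(G).$$
Hence $F'$ is optimal as well. ∎

Consequently, if $f^*>0$, then
$$\lambda_k(G)=\min_{e\in Z_k}\lambda_{k-1}(G\setminus\{e\}).$$
This identity proves the correctness of the following procedure.

**Algorithm 1:** MostVital$(H,k)$

1. Compute a forest flow of $H$, and let $\nu$ be its value.
2. If $k=0$ or $\nu=0$, return $(\emptyset,\nu)$.
3. Build the shield $Z_k$ of this flow.
4. For each $e\in Z_k$, let $(F_e,\nu_e)=$ MostVital$(H\setminus\{e\},k-1)$.
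5. Return $(F_e\cup\{e\},\nu_e)$ for an edge $e$ minimizing $\nu_e$.

Let $N(k)$ be the worst-case number of flow computations. Then $N(0)=1$ and $N(k)\le1+(k+1)(n-1)N(k-1)$. Therefore $N(k)\le(k+1)!\,n^k$, which establishes Theorem 1.1 for fixed $k$.

### 4.1 Improving the dependence on $k$

The factorial can be avoided by guessing several edges in one step. Let $h=1+\frac12+\dots+\frac1k$ and $r_j=j+\lceil jh\rceil$.

**Lemma 4.2.** If $f^*>0$, then for some $1\le j\le k$, some set of $k$ most vital edges has at least $j$ edges in $Z_{r_j}$.

*Proof.* Let $C$ attain the minimum in (2). Let $F$ consist of the first $k$ edges of $out(C)$ under $\prec$, or of all of them if there are fewer. Then $F$ is optimal and $(F,C)$ is an attack.

List $F$ as $e_1,e_2,\dots$ by nonincreasing flow, breaking ties by $\prec$. Some $j$ satisfies $f(e_j)\ge f(F)/(jh)>0$, since otherwise summing over $j$ gives $f(F)<f(F)$.

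Suppose $e_i\notin Z_{r_j}$ for some $i\le j$. Then $e_i$ is saturated, and Lemma 3.2 gives $r_j$ saturated edges that precede $e_i$ and cross $C$.

- Each of them carries flow at least $f(e_j)$. By Lemma 3.1, fewer than $jh$ of them enter $C$.
- Each one that contributes to $C$ belongs to $F$ and is listed before $e_i$. There are fewer than $j$ of these.

The total is less than $r_j$, a contradiction. Hence $e_1,\dots,e_j\in Z_{r_j}$. ∎

We now branch over every $j\le k$ and every $j$-subset of $Z_{r_j}$, delete that subset, and recurse with $k-j$. Since $|Z_{r_j}|\le4jhn$, there are at most $b^j$ such subsets, where $b=11hn$. The same $b$ is valid in all recursive calls. Thus
$$N(k)\le1+\sum_{j=1}^k b^jN(k-j),$$
and induction gives $N(k)\le(2b)^k$. Theorem 1.1 follows.

### 4.2 Edges with removal prices

Suppose every edge has a positive integer price, and the removed edges may cost at most $k$ in total. For each price $p\le k$, build $k$ forests as in Section 3 from the saturated edges of price $p$. Together with the partial edges, these form a set $Z$ of at most $(k^2+1)(n-1)$ edges.

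If the empty set is not optimal, take an optimal attack $(F,C)$ and suppose that $F$ misses $Z$. Apply the proof of Theorem 3.3 to the forests whose price equals that of $e$. It gives $g\in out(C)\cap Z$ with the same price as $e$ and with $w(g)\ge w(e)$. Exchanging $e$ for $g$ respects the budget, so some optimal set meets $Z$.

We therefore branch on the affordable edges of $Z$ and compare the results with the empty set. The recursion has depth at most $k$, so it uses $O(n^k)$ flow computations for fixed $k$.

## 5 A Sensitivity Oracle for $k$ Failures

A query set need not be optimal, so the exchange in Lemma 4.1 is unavailable. Instead, we show that failures outside a thicker shield do little harm.

**Theorem 5.1.** Let $0<\varepsilon\le1$ and $r=k-1+\lceil k/\varepsilon\rceil$, so that $|Z_r|\le3kn/\varepsilon$. Every set $F$ of at most $k$ edges outside $Z_r$ satisfies $f^*\le(1+\varepsilon)\lambda(F)$.

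*Proof.* Assume $\lambda(F)<f^*$. Let $C$ be a mincut of $G\setminus F$, and put $F'=F\cap out(C)$. Apply Theorem 3.3 to the attack $(F',C)$, and let $e$ be the saturated edge it specifies.

At least $k/\varepsilon$ contributing edges of $C$ have capacity at least $w(e)$ and lie in $Z_r$. None of them has failed, so $\lambda(F)\ge k\,w(e)/\varepsilon$. Therefore
$$f^*\le f(out(C))\le\lambda(F)+f(F')\le\lambda(F)+k\,w(e)\le(1+\varepsilon)\lambda(F).\qquad ∎$$

**Note 2.** For $\varepsilon\le1/2$, the size in Theorem 5.1 is optimal up to a constant factor. Take a path from $s$ to $t$ and replace each edge by $q=\lfloor k/\varepsilon\rfloor$ parallel unit edges. Since $q>(1+\varepsilon)(q-k)$, any set with the stated property contains at least $q-k+1\ge k/(2\varepsilon)$ edges of every bundle.

**Construction of the oracle:** The oracle is a tree of depth at most $k$. Each node represents a set $D$ of deleted edges and stores $\lambda(D)$. The root represents $\emptyset$. A node with $|D|<k$ has a child $D\cup\{e\}$ for each edge $e$ in the $r$-shield of a forest flow of $G\setminus D$. The children are indexed by a linear-space dictionary with constant lookup time [15]. The tree occupies $O((3kn/\varepsilon)^k)$ words, and building it takes one flow computation per node.

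**Answering a query:** Given $F$, start at the root. At a node $D$, look up the edges of $F\setminus D$. If one of them is found, move to the corresponding child. Otherwise, return $\lambda(D)$.

This takes $O(k^2)$ time. At the final node, $D\subseteq F$, and either $D=F$ or $F\setminus D$ misses the shield of $G\setminus D$. Theorem 5.1, applied to $G\setminus D$, gives $\lambda(F)\le\lambda(D)\le(1+\varepsilon)\lambda(F)$. This proves Theorem 1.3.

## 6 A Mincut Cover for Two Failures

We work with functions from the set of cuts to $\mathbb F_2$. Let $z_a(C)=1$ exactly when $a\in C$. Let $\chi_{ab}(C)=1$ exactly when $a\in C$ and $b\notin C$. Then
$$\chi_{ab}+\chi_{ba}=z_a+z_b.$$
For an edge $e=(x,y)$, write $\chi_e=\chi_{xy}$. Let $\mu(a,b)$ be the least capacity of a cut with $\chi_{ab}=1$, and put $\mu(a,b)=\infty$ if there is none. In particular, $\chi_{st}=1$ and $\mu(s,t)=f^*$.

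The functions $\chi_e$ may span a space of dimension $\Omega(n^2)$. On cuts of small capacity, a forest flow lets us replace them by functions from a space of dimension $2n$.

**Lemma 6.1.** Let $\mu(a,b)<\infty$. There are a space $U_{ab}$ of dimension at most $2n$ and functions $\alpha^{ab}_e\in U_{ab}$, one for each edge, such that every cut with $\chi_{ab}(C)=1$ satisfies
$$c(C)\ge\mu(a,b)+\sum_{e:\ \alpha^{ab}_e(C)\ne\chi_e(C)}w(e).$$

*Proof.* Merge $a$ into $s$ and $b$ into $t$, and take a forest flow of the resulting graph. Its value is $\mu(a,b)$. Edges that become loops are idle. For $e=(x,y)$, define
$$\alpha^{ab}_e=\begin{cases}0&\text{if $e$ is idle},\\ z_x+z_y&\text{if $e$ is saturated},\\ \chi_e&\text{if $e$ is partial}.\end{cases}$$
Let $U_{ab}$ be spanned by all the $z_x$ and by the $\chi_e$ of the partial edges.

If $\alpha_e^{ab}(C)\ne\chi_e(C)$, then $e$ is an idle contributing edge or a saturated incoming edge of $C$. In both cases, it adds $w(e)$ to the right side of (1) for the merged graph. ∎

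Write $\alpha_e=\alpha_e^{st}$, and let $f$ be the forest flow of $G$ that defines these functions.

**Lemma 6.2.** There is a set $\mathcal P$ of at most $3n$ ordered pairs, all with finite $\mu$, with the following property. For every edge $e$, the function $\alpha_e$ is a sum of functions $\chi_{ab}$ such that $(a,b)\in\mathcal P$ and
$$\mu(a,b)\ge\lambda(\{e\})+w(e).$$

*Proof.* Give each pair of distinct vertices the weight $d(a,b)=\min\{\mu(a,b),\mu(b,a)\}$. Let $T$ be a maximum spanning tree of this complete graph. Put into $\mathcal P$ both orientations of every edge of $T$, and the pair $(x,y)$ for every partial edge $(x,y)$ of $f$. Drop the pairs with $\mu=\infty$, whose functions are zero.

Let $e=(x,y)$. By the definition of $\lambda$, we have $\mu(x,y)\ge\lambda(\{e\})+w(e)$. This handles the case of a partial edge. For an idle edge, take the empty sum.

If $e$ is saturated, then (1) also gives $\mu(y,x)\ge f^*+w(e)$. Hence $d(x,y)\ge\lambda(\{e\})+w(e)$. Every edge $\{a,b\}$ on the path from $x$ to $y$ in $T$ has $d(a,b)\ge d(x,y)$. The sum of $\chi_{ab}+\chi_{ba}$ along this path telescopes to $z_x+z_y=\alpha_e$. ∎

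Let $W$ be spanned by the products of two functions of $U_{st}$, together with the spaces $\chi_{ab}U_{ab}$ for $(a,b)\in\mathcal P$. Then
$$\dim W\le4n^2+3n\cdot2n=10n^2.$$

Call a pair $F=\{e,g\}$ *essential* if $\lambda(F)<\min\{\lambda(\{e\}),\lambda(\{g\})\}$, and put $\theta_F=\lambda(F)+w(e)+w(g)$. Both edges of an essential pair contribute to every mincut of $G\setminus F$. So each such cut has capacity exactly $\theta_F$ in $G$.

**Lemma 6.3.** For every essential pair $F=\{e,g\}$, some function $p_F\in W$ agrees with $\chi_e\chi_g$ on all cuts of capacity at most $\theta_F$.

*Proof.* All identities in this proof are restricted to cuts with $c(C)\le\theta_F$.

Since $\theta_F<f^*+w(e)+w(g)$, Lemma 6.1 for $(s,t)$ gives $(\chi_e+\alpha_e)(\chi_g+\alpha_g)=0$. That is,
$$\chi_e\chi_g=\alpha_e\chi_g+\alpha_g\chi_e+\alpha_e\alpha_g.$$
The last term lies in $W$.

Expand $\alpha_e$ by Lemma 6.2. Each pair $(a,b)$ in the expansion satisfies
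$$\mu(a,b)+w(g)\ge\lambda(\{e\})+w(e)+w(g)>\theta_F.$$
Lemma 6.1 for $(a,b)$ therefore gives $\chi_{ab}\chi_g=\chi_{ab}\alpha_g^{ab}$, and the right side lies in $W$. Thus $\alpha_e\chi_g$ agrees with a function of $W$. By symmetry, so does $\alpha_g\chi_e$. ∎

**Construction of the cover:** Process the essential pairs $F$ by nondecreasing $\theta_F$. Suppose both edges of $F$ contribute to a cut selected earlier. That cut has capacity at most $\theta_F$, so it is already a mincut of $G\setminus F$. If there is no such cut, select a mincut of $G\setminus F$.

Let $C_1,\dots,C_q$ be the selected cuts, and let $F_1,\dots,F_q$ be the pairs that selected them. Lemma 6.3 gives $p_{F_i}(C_i)=1$ and $p_{F_i}(C_j)=0$ for $j<i$. Hence the functions $p_{F_i}$ are linearly independent, and $q\le10n^2$.

If a pair $F$ is not essential, then $\lambda(F)=\lambda(\{e\})$ for some $e\in F$. Every mincut of $G\setminus\{e\}$ is then a mincut of $G\setminus F$. Adding the $n$ cuts of Lemma 2.2 completes the cover.

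For tightness, give every vertex $a\notin\{s,t\}$ an edge $(s,a)$ of capacity 1 and an edge $(a,t)$ of capacity 2. After $(a,t)$ and $(b,t)$ fail, the only mincut is $\{s,a,b\}$. This proves Theorem 1.4.

## 7 Lower Bounds

We use two standard assumptions.

- The *combinatorial clique hypothesis* (see [1]) states that, for $\ell\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects an $\ell$-clique in an $N$-vertex graph in $O(N^{\ell-\varepsilon})$ time. As usual, "combinatorial" is an informal term that excludes fast matrix multiplication.
- In *$\ell$-Orthogonal Vectors*, we are given $\ell$ sets of $N$ vectors in $\{0,1\}^d$. We must decide whether one vector can be picked from each set so that no coordinate is 1 in all of them. SETH rules out time $O(N^{\ell-\varepsilon})$ for every $\ell\ge2$ and $\varepsilon>0$, with $d=\lceil\log^2N\rceil$ [24].

### 7.1 An intermediate problem

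An instance of *Anchored Surplus* is a simple undirected graph $H$ on $M$ vertices, split into sets $A$ and $B$ with $|A|\ge k$. Each $y\in B$ has an integer toll $0\le\tau(y)\le2M$. Let $e(Y)$ denote the number of edges inside a vertex set $Y$. The question is whether there are a $k$-clique $X\subseteq A$ and a set $Y\subseteq B$ of common neighbors of $X$ with $2e(Y)>\tau(Y)$.

**Lemma 7.1.** For fixed $k$, Anchored Surplus reduces in $O(M^2)$ time to computing $\lambda_k$ of a simple graph with $O(M)$ vertices and integer capacities $O(M^4)$. The graph can be taken to be directed or undirected.

*Proof.* Put $L=M^2$. Give the edges of $H$ inside $B$ weight $\rho=2$, and give its other edges weight $\rho=L$. For $S=X\cup Y$ with $X\subseteq A$ and $Y\subseteq B$, define
$$\Phi(S)=\rho(\text{edges inside }S)-\sum_{y\in Y}\big(\tau(y)+kL\big).$$
Suppose $|X|=k$, and let $\nu$ count the nonadjacent pairs inside $X$ or between $X$ and $Y$. Then
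$$\Phi(S)=L\tbinom k2-L\nu+2e(Y)-\tau(Y).$$
Since $2e(Y)<L$, the answer is yes exactly when $\max_{|X|=k}\Phi(S)>L\binom k2$.

We build an undirected graph $G$ on $A\cup B\cup\{s,t\}$. Its *light* edges are the following, with edges of capacity zero omitted:

- every edge of $H$, with capacity $\rho$;
- an edge $\{s,v\}$ for each $v\in A\cup B$, with capacity equal to the $\rho$-weighted degree of $v$;
- an edge $\{y,t\}$ for each $y\in B$, with capacity $2(\tau(y)+kL)$.

Let $D$ be the sum of the weighted degrees. The weight of the edges of $H$ leaving $S$ is the total degree of $S$ minus twice the weight inside $S$. Hence the light edges crossing the cut $\{s\}\cup S$ have total capacity $D-2\Phi(S)$.

Let $P$ be one more than the total capacity of all light edges. For each $a\in A$, add three *heavy* edges: two copies of $\{s,a\}$ with capacity $P$, and one edge $\{a,t\}$ with capacity $3P$.

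If $|X|=j$, the cut is crossed by $j$ heavy edges of capacity $3P$ and by $2(|A|-j)$ of capacity $P$. These are at least $k$ edges, so the $k$ heaviest edges of the cut are all heavy. After their removal, the heavy capacity that remains is
$$2P(|A|-k)+P\,|j-k|.$$
The light capacity is less than $P$, so the minimum in (2) has $j=k$. Therefore
$$\lambda_k(G)=2P(|A|-k)+D-2\max_{|X|=k}\Phi(S).$$

Subdividing the heavy edges at $s$ makes $G$ simple and does not change $\lambda_k$. By (2), replacing every edge by two opposite directed edges does not change it either. ∎

### 7.2 Reductions from Clique and Orthogonal Vectors

**Clique:** Given a graph $K$, let $A$ and $B$ be two copies of its vertex set. Join two vertices of $A\cup B$ when their originals are adjacent in $K$, and set all tolls to zero. The answer is yes exactly when some $k$-clique has an edge in its common neighborhood, that is, when $K$ has a $(k+2)$-clique. With Lemma 7.1, this proves Theorem 1.2(1).

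**Orthogonal Vectors:** Let the $k+1$ sets be $A_1,\dots,A_k,B_0$. Make $A$ the complete $k$-partite graph with parts $A_1,\dots,A_k$. Let $B$ consist of $B_0$ and a *pattern* vertex $(j,\sigma)$ for every coordinate $j$ and every $\sigma\in\{0,1\}^k$. Add the following edges:

- $a\in A_i$ is adjacent to $(j,\sigma)$ when $a_j=\sigma_i$;
- $b\in B_0$ is adjacent to all of $A$;
- $b\in B_0$ is adjacent to $(j,\sigma)$ unless $b_j=1$ and $\sigma=(1,\dots,1)$.

The vertices of $B_0$ have toll $2d-1$, and the patterns have toll zero. The graph has $O(N)$ vertices.

A $k$-clique $X\subseteq A$ picks one vector from each $A_i$. Its common neighbors in $B$ are the vertices of $B_0$ and exactly $d$ patterns, one per coordinate. For a set $Y$ of common neighbors,
$$2e(Y)-\tau(Y)=\sum_{b\in Y\cap B_0}\big(2\deg_Y(b)-(2d-1)\big).$$
This can be made positive exactly when some $b$ is adjacent to all $d$ patterns. That happens exactly when $X$ and $b$ form an orthogonal tuple. Lemma 7.1 now gives the general bound in Theorem 1.2(2).

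It remains to make the graph sparse when $k=1$. In the proof of Lemma 7.1, omit the edges between $A$ and $B_0$, and omit the term $kL$ for the vertices of $B_0$. The two omissions cancel in $\Phi(S)$ whenever $|X|=k$, so that proof remains valid. For $k=1$, the resulting graph has $O(Nd)$ edges and is built in $O(Nd)$ time. This proves Theorem 1.2.

## References

1. A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. FOCS 2015.
2. M. Ahi, K. Choudhary, S. Pande, Pushpraj, L. Saggi. Maximum-flow and minimum-cut sensitivity oracles for directed graphs. arXiv:2512.00153.
3. R. Ahuja, T. Magnanti, J. Orlin. *Network Flows*. Prentice Hall, 1993.
4. Y. Aneja, R. Chandrasekaran, K. Nair. Maximizing residual flow under an arc destruction. *Networks*, 2001.
5. G. Ausiello, P. Franciosa, I. Lari, A. Ribichini. Max flow vitality in general and st-planar graphs. *Networks*, 2019.
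6. S. Baswana, K. Bhanja. Vital edges for (s,t)-mincut: efficient algorithms, compact structures, and optimal sensitivity oracle. ICALP 2024; arXiv:2310.12096.
7. S. Baswana, K. Bhanja, A. Pandey. Minimum+1 (s,t)-cuts and dual-edge sensitivity oracle. *ACM Trans. Algorithms*, 2023.
8. A. Bernstein, J. Blikstad, T. Saranurak, T.-W. Tu. Maximum flow by augmenting paths in $n^{2+o(1)}$ time. FOCS 2024.
9. K. Bhanja, M. Parter, A. Petruschka. Beyond Gomory-Hu: all-pairs × all-pairs mincuts in $O(n)$ space. arXiv:2611.06478.
10. S. Chechik, S. Cohen, A. Fiat, H. Kaplan. $(1+\varepsilon)$-approximate $f$-sensitive distance oracles. SODA 2017.
11. L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.
12. S. Chestnut, R. Zenklusen. Hardness and approximation for network flow interdiction. *Networks*, 2017.
13. R. Chitnis, L. Kamma, R. Krauthgamer. Tight bounds for Gomory-Hu-like cut counting. WG 2016.
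14. K. Choudhary, A. Kumar, L. Saggi. Sensitivity oracles for matroid packing, matroid covering, and matching problems with applications. arXiv:2609.01283.
15. M. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM*, 1984.
16. R. Hassin. Solution bases of multiterminal cut problems. *Math. Oper. Res.*, 1988.
17. R. Krauthgamer, O. Trabelsi. Conditional lower bounds for all-pairs max-flow. *ACM Trans. Algorithms*, 2018.
18. W. Liang, X. Shen. Finding the $k$ most vital edges in the minimum spanning tree problem. *Parallel Computing*, 1997.
19. H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica*, 1992.
20. C. Phillips. The network inhibition problem. STOC 1993.
21. J.-C. Picard, H. Ratliff. Minimum cuts and related problems. *Networks*, 1975.
22. H. Ratliff, G. Sicilia, S. Lubore. Finding the $n$ most vital links in flow networks. *Management Science*, 1975.
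23. D. Sleator, R. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.
24. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theor. Comput. Sci.*, 2005.
25. R. Wollmer. Removing arcs from a network. *Operations Research*, 1964.
26. R. K. Wood. Deterministic network interdiction. *Math. Comput. Modelling*, 1993.
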